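\documentclass[11pt]{amsart}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\tr}{{\rm tr}\,}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Transmission eigenvalues in polyhedra and in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the isotropic interior transmission eigenvalues of domains with corners and edges. In any polyhedron of $\R^d$, with indices that are constant near the boundary, their imaginary parts are bounded by a power of $\log|\lambda|$. For homogeneous polyhedra we deduce the Weyl law with remainder $O(r^{d-1})$ up to the same logarithmic factor. We also construct a homogeneous planar Lipschitz domain whose transmission eigenvalues go to infinity in a non-real direction. Hence general Lipschitz domains have no parabolic eigenvalue-free region.
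\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded open set with boundary $\Gamma$, and let $n_1,n_2\in L^\infty(\Omega)$ be real-valued and bounded below by a positive constant. We study the isotropic interior transmission problem
\begin{equation}\label{eq:1.1}
\left\{\begin{array}{l}
(\Delta+\lambda^2n_j(x))u_j=0\quad\mbox{in}\quad\Omega,\quad j=1,2,\\
u_1,u_2\in L^2(\Omega),\quad u_1-u_2\in H_0^2(\Omega).
\end{array}\right.
\end{equation}
The last condition says that $u_1$ and $u_2$ have the same Cauchy data. A number $\lambda\in\C\setminus\{0\}$ for which (\ref{eq:1.1}) has a non-zero solution is called a transmission eigenvalue. These numbers form a set symmetric about both axes. Petkov and Vodev \cite{PV} single out two main questions about this non-self-adjoint problem: to find the regions free of eigenvalues, and to count the eigenvalues with a good remainder. The first question also underlies the linear sampling method in the time domain \cite{CMS}.

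Both questions are well understood when $\Gamma$ and the coefficients are $C^\infty$ and $n_1\neq n_2$ on $\Gamma$. After the parabolic regions of \cite{HKOP} and \cite{V1}, Vodev \cite{V2} showed that there are no eigenvalues in
\begin{equation}\label{eq:1.2}
|\im\lambda|\ge C,
\end{equation}
which cannot be improved in general \cite{LC}. By \cite{PV} this gives the Weyl law with remainder $O(r^{d-1+\varepsilon})$. In \cite{V3} Vodev lowered the regularity of the coefficients, keeping $\Gamma$ of class $C^\infty$. If the $n_j$ are Lipschitz near $\Gamma$ and their restrictions to $\Gamma$ are at least $C^2$, he obtains eigenvalue-free regions
\begin{equation}\label{eq:1.3}
|\lambda|\ge C,\quad|\im\lambda|\ge C|\lambda|^{1-p},\qquad\mbox{for some}\quad 0<p\le2/5.
\end{equation}
The leading term of the Weyl law was found in \cite{R}, and under finite smoothness assumptions in \cite{FN}.

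The usual setting of inverse scattering, however, is a Lipschitz domain, and polygons are standard test cases in computations. In that setting the eigenvalues are known to be discrete and infinitely many of them are real (see \cite{Sy} and the survey \cite{CV}). The parametrices for the Dirichlet-to-Neumann map used in \cite{V1}, \cite{V2}, \cite{V3} are not available at a corner. To our knowledge, it has not been shown for any domain with a corner that $\im\lambda=o(|\lambda|)$ along the eigenvalues. This does not follow from the half-space theory alone, since hyperbolic boundary problems can become ill-posed at a corner \cite{O}.

In this paper we answer both questions for polyhedra, up to logarithmic factors, and we show that the first has a negative answer for Lipschitz domains. By a polyhedron we mean the interior of a finite union of closed $d$-dimensional simplices. It need not be convex or Lipschitz. Put $\Omega_\delta=\{x\in\Omega:{\rm dist}(x,\Gamma)<\delta\}$ and
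$$\ell=1\quad\mbox{if}\quad d=2,\qquad\ell=d\quad\mbox{if}\quad d\ge3.$$

\begin{Theorem}\label{T1}
Let $\Omega$ be a polyhedron and let $\delta>0$.

{\rm (i)} If $n_1$ and $n_2$ are equal to two distinct constants in $\Omega_\delta$, there are no transmission eigenvalues in the region
\begin{equation}\label{eq:1.4}
|\im\lambda|\ge C\left(\log(2+|\lambda|)\right)^\ell.
\end{equation}

{\rm (ii)} If $n_1,n_2$ are continuous on $\overline{\Omega_\delta}$ and $n_1\ne n_2$ on $\Gamma$, then $\im\lambda=o(|\lambda|)$ as $|\lambda|\to\infty$ along the transmission eigenvalues. If they are H\"older continuous on $\overline{\Omega_\delta}$, there are no transmission eigenvalues in the region
\begin{equation}\label{eq:1.5}
|\lambda|\ge C,\quad|\im\lambda|\ge C|\lambda|\exp\left(-c(\log|\lambda|)^{1/\ell}\right).
\end{equation}
Here $C,c>0$ depend on $\Omega,n_1,n_2$.
\end{Theorem}

For polygons (\ref{eq:1.5}) is a parabolic region, as in (\ref{eq:1.3}). Next, let $N(r)$ be the number of the squares $\lambda^2$ of transmission eigenvalues with $|\lambda|\le r$, counted with algebraic multiplicity (see Section 4).

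\begin{Theorem}\label{T2}
Let $\Omega$ be a polyhedron and let $n_1\neq n_2$ be constants. Then
\begin{equation}\label{eq:1.6}
N(r)=\frac{\omega_d|\Omega|}{(2\pi)^d}\left(n_1^{d/2}+n_2^{d/2}\right)r^d+O\left(r^{d-1}(\log r)^\ell\right),\quad r\to\infty,
\end{equation}
where $\omega_d$ is the volume of the unit ball.
\end{Theorem}

Even the qualitative statement in Theorem \ref{T1}(ii) fails for Lipschitz domains.

\begin{Theorem}\label{T3}
There is $n_0>1$ such that for every constant $n\in(1,n_0)$ there exists a bounded Lipschitz domain $\Omega\subset\R^2$ for which the problem (\ref{eq:1.1}) with $n_1=1$, $n_2=n$ has eigenvalues $\lambda_j$ satisfying
$$|\lambda_j|\to\infty,\qquad\arg\lambda_j\to\theta_0\in(0,\pi/2).$$
\end{Theorem}

\noindent{\bf Remark.} We do not know whether the logarithms in (\ref{eq:1.4}) and (\ref{eq:1.6}) can be removed, nor whether (\ref{eq:1.5}) can be replaced by a parabolic region when $d\ge3$. The anisotropic problem is not treated here.

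\medskip

We use neither the Dirichlet-to-Neumann map nor any description of the diffracted waves. For constant indices the function $w=u_1-u_2\in H_0^2(\Omega)$ solves
\begin{equation}\label{eq:1.7}
T(\lambda)w:=(\Delta+\lambda^2n_1)(\Delta+\lambda^2n_2)w=0.
\end{equation}
The main task is to bound $T(\lambda)^{-1}$ in a polyhedral cone when $\theta=\arg\lambda$ is small. We build a parametrix from cones of lower dimension, using cut-offs that depend only on the direction. Its error is not small, but it is analytic with respect to dilations in a strip of width proportional to $\theta$. Since a complex dilation rotates $\lambda$, the bound at the angle $\theta$ follows from the bound at the angle $(1+c)\theta$. After $O(\log(1/\theta))$ steps we reach a coercive problem.

Complex dilations go back to Aguilar and Combes \cite{AC}, and the exponential weights we use to Combes and Thomas \cite{CT}. Our interpolation step is a quantitative form of the classical tube theorem. The polynomial trace expansion behind Theorem \ref{T2} is an analogue of Fedosov's expansion for the Laplacian in a polyhedron \cite{F}. Theorem \ref{T3} is proved by perturbation from $n=1$. The pencil $(\Delta+\lambda^2)^2$ which arises there, and the stability of eigenvalues under approximation of the domain, also appear in \cite{CD}. The branch point argument in its proof is inspired by the theory of long Toeplitz matrices \cite{SS}.

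Section 2 contains the estimates in cones. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5, respectively.

\section{Resolvent estimates in polyhedral cones}

For an open set $U\subset\R^k$ let $X(U)=H_0^2(U)$, regarded as a subspace of $H^2(\R^k)$. Let $X'(U)=H^{-2}(U)$ be its dual for the bilinear pairing $\int fw$. Transposes, denoted by $A^t$, refer to this pairing. For $\Lambda>0$ put $\|w\|_{2,\Lambda}=\|(\Lambda^2-\Delta)w\|_{L^2}$. We write $\|\cdot\|_{-2,\Lambda}$ for the dual norm and $\|\cdot\|_\Lambda$ for the corresponding norm of operators from $X'$ to $X$. If $\Lambda$ is not indicated, it is equal to $1$. The operator
$$P(\alpha,\beta)=(\alpha^2-\Delta)(\beta^2-\Delta):X(U)\to X'(U)$$
coincides with its transpose. We call the pair $(\alpha,\beta)$ {\it admissible} if
$$\kappa:=\min(\re\alpha,\re\beta)>0,\qquad|\arg\alpha-\arg\beta|\le\pi/2.$$
A {\it proper cone} $K\subset\R^k$ is the interior of a finite union of closed convex polyhedral cones with vertex $0$ and non-empty interior, such that $K\ne\emptyset$ and $K\neq\R^k$.

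\begin{Theorem}\label{T21}
Let $K\subset\R^k$ be a proper cone. There is $C>0$ such that for all admissible $(\alpha,\beta)$ and all $\Lambda\ge\max(|\alpha|,|\beta|)$ the operator $P(\alpha,\beta):X(K)\to X'(K)$ is invertible and
\begin{equation}\label{eq:2.1}
\|P(\alpha,\beta)^{-1}\|_\Lambda\le\exp\left(C\log^k(2\Lambda/\kappa)\right).
\end{equation}
\end{Theorem}

We argue by induction in $k$. If $k=1$ we may take $K=(0,\infty)$. Then $P=B^tB$, where $B=(\alpha+\partial)(\beta+\partial):X(K)\to L^2(K)$. The inverse of $B$ is the Fourier multiplier $(\alpha+i\xi)^{-1}(\beta+i\xi)^{-1}$, which preserves support in $[0,\infty)$. Hence $\|P^{-1}\|_\Lambda\lesssim(\Lambda/\kappa)^4$. From now on let $k\ge2$ and suppose that the theorem holds in dimension $k-1$.

\begin{lemma}\label{L22}
If $K=\R\times K'$ with a proper cone $K'\subset\R^{k-1}$, the conclusion of Theorem \ref{T21} holds with $\log^{k-1}$ in place of $\log^k$.
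\end{lemma}

{\it Proof.} The Fourier transform in the first variable gives the same problem in $K'$ with the parameters
$$\alpha_\xi=\sqrt{\alpha^2+\xi^2},\quad\beta_\xi=\sqrt{\beta^2+\xi^2},\quad\Lambda_\xi=\sqrt{\Lambda^2+\xi^2}.$$
Adding $\xi^2$ moves the arguments of $\alpha^2$ and $\beta^2$ towards zero without changing their signs, so $(\alpha_\xi,\beta_\xi)$ is admissible. The identity $2(\re\sqrt z)^2=|z|+\re z$ shows that $\re\alpha_\xi\ge\re\alpha$ and $(\re\alpha_\xi)^2\ge\xi^2-\Lambda^2$, and similarly for $\beta$. Hence $\Lambda_\xi/\kappa_\xi\le3\Lambda/\kappa$, and the induction hypothesis applies uniformly in $\xi$.
\eproof

Let $K$ be a general proper cone. It misses an open subset of the unit sphere, so the Poincar\'e inequality on spheres gives
\begin{equation}\label{eq:2.2}
\||x|^{-1}w\|_{L^2}\lesssim\|\nabla w\|_{L^2},\qquad\||x|^{-2}w\|_{L^2}+\||x|^{-1}\nabla w\|_{L^2}\lesssim\|\nabla^2w\|_{L^2}
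\end{equation}
for $w\in X(K)$. Thus smooth functions of $\omega=x/|x|$ are bounded multipliers on $X(K)$ and $X'(K)$.

Every unit vector in $\overline K$ has a conic neighbourhood in which $K$ coincides with a cone of the type considered in Lemma \ref{L22}, up to a rotation. For vectors in $K$ we take a half-space. Choose finitely many such cones $K_i$, and smooth functions $\chi_i,\widetilde\chi_i$ of $\omega$ supported in the corresponding neighbourhoods, with $\sum\chi_i=1$ on $K$ and $\widetilde\chi_i=1$ near ${\rm supp}\,\chi_i$.

Replacing $\Lambda$ by $\max(|\alpha|,|\beta|)$ changes $\|P^{-1}\|_\Lambda$ by a factor at most $(\Lambda/\kappa)^4$. By scaling we may therefore assume that $\Lambda=|\alpha|=1$ and $m:=|\beta|\le1$. Write
$$(\alpha,\beta)=e^{i\varphi_*}(\alpha_0,\beta_0),\qquad\arg\alpha_0=-\arg\beta_0=\psi,\qquad|\psi|\le\pi/4.$$
By complex conjugation we may assume that $\varphi_*\ge0$. Put $\varphi_0=\pi/2-|\psi|$. Then $m\ge\kappa$ and $\varphi_0-\varphi_*\ge\kappa$. For $s\in\C$, $|\im s|<\varphi_0$, set
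$$P(s)=P(e^s\alpha_0,e^s\beta_0).$$
Denote by $G_i(s)$ its inverse in $K_i$, and by $G(s)$ its inverse in $K$ when it exists. The holomorphic families
$$\mathcal R(s)=\sum_i\widetilde\chi_iG_i(s)\chi_i,\qquad\mathcal Q(s)=\sum_i[P(s),\widetilde\chi_i]G_i(s)\chi_i$$
satisfy $P\mathcal R=I+\mathcal Q$ on $X'(K)$. If $0\le\varphi\le\varphi_0-\kappa/2$, the real parts of $e^{i\varphi}\alpha_0$ and $e^{i\varphi}\beta_0$ are at least $\kappa^2/\pi$. For such $\varphi$, Lemma \ref{L22} gives
\begin{equation}\label{eq:2.3}
\|\mathcal R(i\varphi)\|+\|\mathcal Q(i\varphi)\|\le M:=\exp\left(C\log^{k-1}(2/\kappa)\right).
\end{equation}
We take $C$ so large that $M\ge m^{-2}$.

For real $t$ let $V_tw(x)=w(e^tx)$. This is a strongly continuous group on $X$ and on $X'$, with $\|V_t\|\lesssim e^{C|t|}$ and $V_t^t=e^{-kt}V_{-t}$. Since $P(s+t)V_t=e^{4t}V_tP(s)$, we have
\begin{equation}\label{eq:2.4}
G(s)=e^{4t}V_{-t}G(s+t)V_t,\qquad\mathcal Q(s+t)=V_t\mathcal Q(s)V_{-t}.
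\end{equation}

\begin{lemma}\label{L23}
There is $\varepsilon\in(0,1/2)$, depending only on $K$ and the cut-offs, such that $G(s)$ exists and $\|G(s)\|\lesssim M$ for $|s|\le\varepsilon$. Moreover, $t\mapsto V_t\mathcal Q(0)$ extends from small real $t$ to a function $B(t)$, holomorphic near the disc $|t|\le\varepsilon$, with $\|B(t)\|\lesssim M$.
\end{lemma}

{\it Proof.} Put $\|w\|_*^2=\int(1+|\xi|^2)(m^2+|\xi|^2)|\widehat w|^2d\xi$, so that $\|w\|_*\gtrsim m\|w\|_{2,1}$. Suppose, say, that $\psi\ge0$. Since $m\le1$,
$$0\le-\arg(|\xi|^2+\beta_0^2)\le\arg(|\xi|^2+\alpha_0^2)\le\pi/2.$$
So the symbol of $P(0)$ has argument in $[0,\pi/2]$ and modulus at least $\frac12(1+|\xi|^2)(m^2+|\xi|^2)$. Thus $e^{-i\pi/4}P(0)$ is uniformly coercive for $\|\cdot\|_*$ on any open set. The form of $P(s)-P(0)$ is $O(|s|)\|w\|_*\|v\|_*$, which proves the first assertion.

Fix $i$ and a smooth real function $h(\omega)$ equal to $0$ near ${\rm supp}\,\chi_i$ and to $1$ near ${\rm supp}\,\nabla\widetilde\chi_i$. For real $t$ put $W_tw(x)=w(e^{th(\omega)}x)$. By (\ref{eq:2.2}) this is an automorphism of $X(K_i)$. In polar coordinates, conjugation by $W_t$ replaces $r$ by $e^{th}r$ and $\nabla_\omega$ by $\nabla_\omega-t(\nabla_\omega h)r\partial_r$, and leaves $r\partial_r$ unchanged. Hence
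$$\Delta_t:=W_t\Delta W_{-t}=\Delta+t\sum_{1\le|\gamma|\le2}c_\gamma(t,\omega)|x|^{|\gamma|-2}\partial^\gamma,$$
where the $c_\gamma$ are smooth in $\omega$ and entire in $t$. Put $P^{(t)}=(\alpha_0^2-\Delta_t)(\beta_0^2-\Delta_t)$ for complex $t$. Integration by parts and (\ref{eq:2.2}) give, for $|t|\le1$,
$$|\langle(P^{(t)}-P(0))w,v\rangle|\lesssim|t|\left(\|\nabla^2w\|_{L^2}\|\nabla^2v\|_{L^2}+\|\nabla w\|_{L^2}\|\nabla v\|_{L^2}\right)\lesssim|t|\|w\|_*\|v\|_*.$$
So for small $|t|$ the operator $P^{(t)}$ has a holomorphic inverse in $K_i$, of norm $O(m^{-2})$. For real $t$ we have $W_t\chi_if=\chi_if$, and $V_t$ agrees with $W_t$ near the support of the coefficients of $[P(t),\widetilde\chi_i]$. Therefore
$$V_t[P(0),\widetilde\chi_i]G_i(0)\chi_i=e^{-4t}[P(t),\widetilde\chi_i]\left(P^{(t)}\right)^{-1}\chi_i.$$
The sum of the right-hand sides over $i$ is the required extension.
\eproof

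We regularize the dilations by means of the entire functions
$$E_N(t)=\frac N{\sqrt\pi}\int_\R e^{-N^2(t'-t)^2}V_{t'}\,dt',\qquad t\in\C,\quad N\ge1.$$
For real $t'$ we have $E_N(t+t')=V_{t'}E_N(t)=E_N(t)V_{t'}$. Moreover, $\|E_N(iy)\|\lesssim e^{N^2y^2}$ for real $y$, and $E_N(0)\to I$ strongly as $N\to\infty$. The next lemma is the main step.

\begin{lemma}\label{L24}
Let $\varepsilon\le\varphi\le\varphi_*$, and suppose that $G(s)$ exists for all $s\in i[0,\varphi]$. Then there is $\varphi'\in[0,\varphi)$ such that
\begin{equation}\label{eq:2.5}
\varphi_0-\varphi'\ge(1+\varepsilon/\pi)(\varphi_0-\varphi),\qquad\|G(i\varphi)\|\lesssim M^2\left(1+\|G(i\varphi')\|\right).
\end{equation}
\end{lemma}

{\it Proof.} Put $\varphi_1=(\varphi+\varphi_0)/2$ and $\sigma=1-\varphi/\varphi_1$. Then $(\varphi_0-\varphi)/\pi\le\sigma\le1$. In the strip $0\le\re\zeta\le1$ consider
$$f(\zeta)=E_N(-i\varepsilon\zeta)\,\mathcal Q(i(1-\zeta)\varphi_1).$$
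By (\ref{eq:2.4}), $f(\zeta+iy)=V_{(\varepsilon+\varphi_1)y}f(\zeta)V_{-\varphi_1y}$ for real $y$. By (\ref{eq:2.3}), $\|f(0)\|\lesssim M$. Furthermore, $E_N(t)\mathcal Q(0)=E_N(0)B(t)$ for small real $t$, hence for $|t|\le\varepsilon$. So $\|f(1)\|\lesssim M$ by Lemma \ref{L23}. The three lines theorem, applied to $e^{\zeta^2}f(\zeta)$ and evaluated at $\zeta=\sigma$, gives
\begin{equation}\label{eq:2.6}
\|E_N(-i\varepsilon\sigma)\mathcal Q(i\varphi)\|\lesssim M\qquad\mbox{uniformly in }N.
\end{equation}

We now omit the argument $i\varphi$ of $G,\mathcal R,\mathcal Q$. We have $G=\mathcal R-G\mathcal Q$ and, by transposition, $G=\mathcal R^t-\mathcal Q^tG$. Thus
\begin{equation}\label{eq:2.7}
G=\mathcal R-\mathcal R^t\mathcal Q+\mathcal Q^tG\mathcal Q.
\end{equation}
For real $t$, (\ref{eq:2.4}) gives
$$(E_N(0)\mathcal Q)^t\,G\,(E_N(0)\mathcal Q)=e^{(k+4)t}(E_N(t)\mathcal Q)^t\,G(i\varphi+t)\,(E_N(t)\mathcal Q).$$
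The right-hand side is holomorphic near the strip $-\varphi\le\im t\le0$, so the identity holds at $t=-i\varepsilon\sigma$. Put $\varphi'=\varphi-\varepsilon\sigma$, use (\ref{eq:2.6}), and let $N\to\infty$. We get $\|\mathcal Q^tG\mathcal Q\|\lesssim M^2\|G(i\varphi')\|$. Together with (\ref{eq:2.3}) and (\ref{eq:2.7}) this proves (\ref{eq:2.5}).
\eproof

{\it End of the proof of Theorem \ref{T21}.} Let $\varphi\le\varphi_*$, and suppose that $G(s)$ exists on $i[0,\varphi]$. Since $\varphi_0-\varphi\ge\kappa$, after $O(\log(2/\kappa))$ applications of Lemma \ref{L24} we reach $[0,\varepsilon]$, where Lemma \ref{L23} applies. Hence
$$\|G(i\varphi)\|\le(CM)^{C\log(2/\kappa)}\le\exp\left(C'\log^k(2/\kappa)\right).$$
This bound does not depend on $\varphi$. Therefore the set of such $\varphi$ is both open and closed in $[0,\varphi_*]$, and it contains $\varphi_*$.
\eproof

In the plane the bound can be improved. We first record a localization lemma, which will also be used in Section 5.

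\begin{lemma}\label{L25}
Let $P=P(\alpha,\beta)$ with $(\alpha,\beta)$ in a bounded set, let $U$ be open, and let $R\ge\rho$, $M\ge1$. Suppose that in each ball of radius $\rho$ centred outside $B(0,R)$ the set $U$ coincides with an open set in which $\|P^{-1}\|\le M$. There is a constant $C$, independent of $U,R,\rho,M$, such that if $\rho\ge CM$, then
$$\|w\|_{H^2}\le CM\|Pw\|_{X'(U)}+C\|w\|_{L^2(B(0,3R))},\qquad w\in X(U).$$
\end{lemma}

{\it Proof.} Take a partition $1=\chi_0^2+\sum\chi_i^2$ with bounded overlap and with derivatives $O(1/\rho)$. Here $\chi_0$ is supported in $B(0,3R)$ and the $\chi_i$ in balls as in the statement. We have $\|\chi_iw\|_{H^2}\le M\|P\chi_iw\|_{X'}$, and G\aa rding's inequality gives $\|\chi_0w\|_{H^2}\lesssim\|P\chi_0w\|_{X'}+\|\chi_0w\|_{L^2}$. Sum the squares. The commutators contribute $O(M/\rho)\|w\|_{H^2}$, which is absorbed.
\eproof

\begin{prop}\label{P26}
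Let $K\subset\R^d$ be a proper cone, and let the constants $(n_1,n_2)$ lie in a compact subset of $\{n_1,n_2>0,\ n_1\ne n_2\}$. For $\im\lambda>0$ the operator $T(\lambda)$ in (\ref{eq:1.7}) has an inverse $G_K(\lambda):X'(K)\to X(K)$, and
\begin{equation}\label{eq:2.8}
\|G_K(\lambda)\|_{|\lambda|}\le M(\lambda):=\exp\left(C\log^\ell\frac{2|\lambda|}{\im\lambda}\right).
\end{equation}
\end{prop}

{\it Proof.} We have $T(\lambda)=P(-i\sqrt{n_1}\lambda,-i\sqrt{n_2}\lambda)$. So Theorem \ref{T21} gives the invertibility, and also the bound if $d\ge3$. Let $d=2$. By scaling and symmetry it remains to show that $g(\theta)=\|G_K(e^{i\theta})\|$ is $O(\theta^{-C})$ as $\theta\to0^+$.

We first show that $g(\theta)\lesssim1/\theta$ for a half-plane. Take the Fourier transform along the boundary. For large $|\xi|$ the problem is coercive. For bounded $\xi$ put $a=\alpha_\xi$, $b=\beta_\xi$. Since $a^2-b^2=(n_2-n_1)\lambda^2$ and $|\im a^2|,|\im b^2|\gtrsim\theta$, we have $|a\pm b|\gtrsim1$ and $|a|\re a,\ |b|\re b\gtrsim\theta$. By the factorization $P=B^tB$, the inverse on the half-line has the kernel
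$$e(x-y)-\frac1{(a-b)^2}\left(\frac{e^{-a(x+y)}}{2a}+\frac{e^{-b(x+y)}}{2b}-\frac{e^{-ax-by}+e^{-bx-ay}}{a+b}\right),$$
where $\widehat e(\eta)=(\eta^2+a^2)^{-1}(\eta^2+b^2)^{-1}$. Each term has norm $O(1/\theta)$ on $L^2$. Applying the resolvent identity with $\lambda=i$ on both sides, we get the same bound from $X'$ to $X$.

For a general $K$, Lemma \ref{L25} now applies with half-planes and $R=C/\theta$. Since $\partial_tV_tw=V_t(x\cdot\nabla w)$, we have
$$\|w-E_N(0)w\|_{L^2(B(0,3R))}\lesssim RN^{-1}\|w\|_{H^1}.$$
Taking $N=C'R$ with $C'$ large, we obtain
$$\|w\|_{H^2}\lesssim\theta^{-1}\|Tw\|_{X'}+\|Ew\|_{H^2},\qquad E=E_N(0).$$
Use this with $w=G_Kf$ and with $w=G_KE^tf$. Since $\|EG_K\|=\|G_KE^t\|$, we get $g(\theta)\lesssim\theta^{-1}+\|EG_KE^t\|$. By (\ref{eq:2.4}) and analytic continuation in $t$,
$$EG_K(\lambda)E^t=e^{2t}E_N(-t)G_K(e^t\lambda)E_N(-t)^t.$$
At $t=i\theta$ we have $\|E_N(-t)\|\lesssim1$, because $N\theta\lesssim1$. Thus $g(\theta)\le C/\theta+Cg(2\theta)$, and iteration gives a polynomial bound.
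\eproof

\section{Proof of Theorem \ref{T1}}

We shall transfer exponential decay from the imaginary axis by the following form of the Phragm\'en--Lindel\"of principle. Let $\re\lambda_0\ge0$ and $\eta=\im\lambda_0\ge4$. Put $\theta=\eta/(4|\lambda_0|)$ and
$$S(\lambda_0)=\{i\eta/4+\rho e^{i\varphi}:\ \rho\ge0,\ \theta\le\varphi\le\pi/2\}.$$
This sector contains $\lambda_0$, and its points satisfy
\begin{equation}\label{eq:3.1}
\im\lambda\ge\frac\eta{10}\left(1+\frac{|\lambda|}{|\lambda_0|}\right).
\end{equation}

\begin{lemma}\label{L31}
Let $f$ be holomorphic near $S(\lambda_0)$, with values in a Banach space. If $\|f\|\le M$ on $S(\lambda_0)$ and $\|f(i\tau)\|\le Me^{-c\tau}$ for $\tau\ge\eta/4$, then $\|f(\lambda_0)\|\le Me^{-c\eta/4}$.
\end{lemma}

{\it Proof.} The function $f(\lambda)\exp(-ice^{-i\theta}(\lambda-i\eta/4))$ is of exponential type and is bounded by $M$ on both sides of the sector. Hence it is bounded by $M$ inside. It remains to note that $\im(e^{-i\theta}(\lambda_0-i\eta/4))\ge\eta/4$.
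\eproof

Let $K$ be a proper cone and let $\chi,\chi'\in C_0^\infty(\R^d)$ have disjoint supports. Take $\psi\in C_0^\infty(\R^d)$ equal to $1$ on ${\rm supp}\,\chi$ and to $0$ on ${\rm supp}\,\chi'$. For $\tau\ge1$ the operator $T(i\tau)$ is uniformly coercive for $\|\cdot\|_{2,\tau}$, and so is $e^{c\tau\psi}T(i\tau)e^{-c\tau\psi}$ if $c>0$ is small. Hence $\|\chi G_K(i\tau)\chi'\|\lesssim e^{-c\tau}$. By Proposition \ref{P26}, (\ref{eq:3.1}) and Lemma \ref{L31},
\begin{equation}\label{eq:3.2}
\|\chi G_K(\lambda)\chi'\|\le\exp\left(C\log^\ell|\lambda|-c\,\im\lambda\right),\qquad\re\lambda\ge0,\quad\im\lambda\ge4,
\end{equation}
with new constants $C,c>0$.

Let $u=(u_1,u_2)$ solve (\ref{eq:1.1}) with $\re\lambda\ge0$, $\im\lambda\ge4$. Put $w=u_1-u_2$ and $\Lambda=|\lambda|$. The equations give
\begin{equation}\label{eq:3.3}
\|w\|_{2,\Lambda}\lesssim\Lambda^2\|u\|_{L^2(\Omega)}.
\end{equation}
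Let $\chi\in C_0^\infty(\Omega)$ be real. Multiply the equation for $u_j$ by $\overline\lambda\chi^2\overline{u_j}$, integrate, and take the imaginary part. This yields
$$\im\lambda\left(\|\chi\nabla u_j\|^2_{L^2}+\Lambda^2\|n_j^{1/2}\chi u_j\|^2_{L^2}\right)\le2\Lambda\|\chi\nabla u_j\|_{L^2}\|u_j\nabla\chi\|_{L^2}.$$
Therefore, for any fixed $\delta'>0$,
\begin{equation}\label{eq:3.4}
\|u\|_{L^2(\Omega\setminus\Omega_{\delta'})}\lesssim(\im\lambda)^{-1}\|u\|_{L^2(\Omega)}.
\end{equation}
Cover $\Gamma$ by finitely many open balls of radius less than $\delta$, centred on $\Gamma$, in each of which $\Omega$ coincides with a translate of a proper cone. We may take them so small that $|n_1-n_2|\ge c>0$ in their intersection with $\Omega$. Fix $\delta'$ so that they cover $\overline{\Omega_{2\delta'}}$.

\medskip

{\it Proof of} (i). Let $\chi,\widetilde\chi$ be smooth and supported in one of these balls, with $\widetilde\chi=1$ near ${\rm supp}\,\chi$. Let $K$ be the corresponding cone. Since $T(\lambda)w=0$ in $\Omega_\delta$,
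$$\chi w=\chi G_K(\lambda)\chi'[T(\lambda),\widetilde\chi]w,$$
where $\chi'=1$ near ${\rm supp}\,\nabla\widetilde\chi$ and $\chi'=0$ near ${\rm supp}\,\chi$. By (\ref{eq:3.2}) and (\ref{eq:3.3}),
$$\|w\|_{H^2(\Omega_{\delta'})}\lesssim\exp\left(C\log^\ell\Lambda-c\,\im\lambda\right)\|u\|_{L^2(\Omega)}.$$
The identities $\lambda^2(n_2-n_1)u_1=(\Delta+\lambda^2n_2)w$ and $u_2=u_1-w$ give the same bound for $\|u\|_{L^2(\Omega_{\delta'})}$. Together with (\ref{eq:3.4}) this forces $u=0$ in the region (\ref{eq:1.4}), if its constant is large enough.

\medskip

{\it Proof of} (ii). Let $\varpi$ be a modulus of continuity of the $n_j$ on $\overline{\Omega_\delta}$. Put $\rho=\Lambda^{-1/2}$ and $\epsilon=\varpi(2\rho)+\rho$. For large $\Lambda$, take a partition of unity on $\Omega_{\delta'}$ with bounded overlap, whose elements $\chi$ are supported in balls $B$ of radius $\rho$ and satisfy $\partial^\gamma\chi=O(\rho^{-|\gamma|})$. Each $B$ lies in one of the balls fixed above. Let $n_j^0$ be the value of $n_j$ at a point of $B\cap\Omega$. Then
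$$(\Delta+\lambda^2n_j^0)\chi u_j=f_j:=\lambda^2(n_j^0-n_j)\chi u_j+2\nabla\cdot(u_j\nabla\chi)-u_j\Delta\chi.$$
Since $(\Lambda\rho)^{-1}=\rho$ and $[\Delta,\chi](u_1-u_2)=[\Delta,\chi]w$, we obtain
$$\Lambda^2\|f_1\|_{-2,\Lambda}+\|f_1-f_2\|_{L^2}\lesssim\epsilon\left(\Lambda^2\|u\|_{L^2(B\cap\Omega)}+\Lambda\|\nabla w\|_{L^2(B)}\right).$$
We also have
$$(\Delta+\lambda^2n_2^0)\chi w=\lambda^2(n_2^0-n_1^0)\chi u_1+f_1-f_2.$$
Apply $\Delta+\lambda^2n_1^0$ to this identity and use Proposition \ref{P26} to bound $\|\chi w\|_{2,\Lambda}$. Then use the identity once more to bound $\chi u_1$, and hence $\chi u_2$. The result is
$$\Lambda^2\|\chi u\|_{L^2}\lesssim M(\lambda)\left(\Lambda^2\|f_1\|_{-2,\Lambda}+\|f_1-f_2\|_{L^2}\right).$$
Summing the squares and using (\ref{eq:3.3}) and (\ref{eq:3.4}), we arrive at
$$\|u\|_{L^2(\Omega)}\lesssim\left(\epsilon M(\lambda)+(\im\lambda)^{-1}\right)\|u\|_{L^2(\Omega)}.$$
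So an eigenvalue with $\im\lambda$ large satisfies $M(\lambda)\gtrsim1/\epsilon$. As $\epsilon\to0$ when $\Lambda\to\infty$, this gives $\im\lambda=o(|\lambda|)$. In the H\"older case $1/\epsilon$ is at least a positive power of $\Lambda$, and (\ref{eq:1.5}) follows from the form of $M(\lambda)$.
\eproof

\section{Proof of Theorem \ref{T2}}

We denote by $\mathfrak S_q$ the Schatten classes. We use H\"older's inequality in these classes, Lidskii's theorem, and the bound
\begin{equation}\label{eq:4.1}
\|f(x)g(D)\|_{\mathfrak S_q}\lesssim\|f\|_{L^q}\|g\|_{L^q},\qquad2\le q<\infty,
\end{equation}
all of which can be found in \cite{Si}.

In this section we put $z=\lambda^2$, write $T(z)=(\Delta+n_1z)(\Delta+n_2z)$, and denote its inverse in $U$ by $G_U(z)$. On $X(\Omega)\times L^2(\Omega)$ consider the linearization
$$\mathcal A(w,v)=\left(v,\,-(n_1n_2)^{-1}\left(\Delta^2w+(n_1+n_2)\Delta v\right)\right),$$
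with domain $\{(w,v)\in X(\Omega)^2:\Delta^2w\in L^2(\Omega)\}$. Its eigenvalues $z_j$ are the squares of the transmission eigenvalues, and we repeat them according to algebraic multiplicity. Thus $N(r)=\#\{j:|z_j|\le r^2\}$.

For $z\le0$ the operator $T(z)$ is coercive, and the equation $(\mathcal A-z)(w,v)=(f,g)$ is solved by
\begin{equation}\label{eq:4.2}
w=-G_\Omega(z)\left(n_1n_2(g+zf)+(n_1+n_2)\Delta f\right),\qquad v=f+zw.
\end{equation}
The embeddings $X(\Omega)\subset L^2(\Omega)\subset X'(\Omega)$ belong to $\mathfrak S_d$ by (\ref{eq:4.1}). Hence so does the resolvent of $\mathcal A$, and $\sum(1+|z_j|)^{-d}<\infty$.

Fix $p=2d+2$. For any open set $U$ put $A_U=T'(z)G_U(z)$, and regard $A_U$ and $G_U$ as operators on $L^2(\R^d)$. We have $\partial_zA_U=2n_1n_2G_U-A_U^2$ and $\partial_zG_U=-G_UA_U$. So
$$\mathcal F_U(z)=-\frac1{(p-1)!}\,\partial_z^{p-1}A_U$$
is a fixed linear combination of products of at least $d+1$ factors $A_U$ or $G_U$. Differentiate the diagonal blocks of (\ref{eq:4.2}) $p-1$ times, and use Lidskii's theorem and the cyclicity of the trace. This gives
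\begin{equation}\label{eq:4.3}
\sum_j(z_j-z)^{-p}=\tr(\mathcal A-z)^{-p}=\tr\mathcal F_\Omega(z),\qquad z<0.
\end{equation}

\begin{lemma}\label{L41}
The formula $\mu_U(E)=\tr(1_E\mathcal F_U(-1))$, for bounded Borel sets $E$, defines an absolutely continuous measure of locally finite variation. If $U$ and $U'$ coincide in $B(x,\rho)$, then
$$|\mu_U-\mu_{U'}|(B(x,1))\le Ce^{-c\rho},$$
where $C,c>0$ do not depend on $U,U',x,\rho$.
\end{lemma}

{\it Proof.} Let $q(y)=e^{-c\langle y-x\rangle}$ with $c>0$ small. By coercivity, the operators $q^jG_Uq^{-j}:H^{-2}(\R^d)\to H^2(\R^d)$, $0\le j\le p+1$, are uniformly bounded. By (\ref{eq:4.1}), multiplication by $q$ is of class $\mathfrak S_d$ from $L^2$ to $H^{-2}$. Hence $q^{j+1}G_Uq^{-j}$ and $q^{j+1}A_Uq^{-j}$ are bounded in $\mathfrak S_d(L^2)$ for $j\le p$. Inserting powers of $q$ between the factors shows that $1_{B(x,1)}\mathcal F_U(-1)$ has bounded trace norm. This proves the first assertion, and the second for $\rho\le2$.

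For $\rho>2$ take $\chi\in C_0^\infty(B(x,\rho))$ with $\chi=1$ on $B(x,\rho-1)$ and with bounded derivatives. Then
$$G_U-G_{U'}=(1-\chi)G_U-G_{U'}(1-\chi)+G_{U'}[T,\chi]G_U.$$
Thus $q^{j+1}(G_U-G_{U'})q^{-j}$ has norm $O(e^{-c\rho})$ from $L^2$ to $H^2$. Expand $\mathcal F_U-\mathcal F_{U'}$ by replacing one factor at a time. Each term contains one such difference and at least $d$ factors bounded in $\mathfrak S_d$.
\eproof

\begin{prop}\label{P42}
There is a polynomial $\sum_{k=0}^da_k\tau^k$ such that
$$\tau^{2p}\sum_j(z_j+\tau^2)^{-p}=\sum_{k=0}^da_k\tau^k+O(e^{-c\tau}),\qquad\tau\ge1.$$
Its leading coefficient is $a_d=(2\pi)^{-d}|\Omega|\sum_{i=1}^2\int(1+|\xi|^2/n_i)^{-p}d\xi$.
\end{prop}

{\it Proof.} By (\ref{eq:4.3}) and scaling, the left-hand side equals $\mu_{\tau\Omega}(\tau\Omega)$. Triangulate $\overline\Omega$. Let $S=[v_0,\dots,v_d]$ be a simplex of the barycentric subdivision, where $v_j$ is the barycentre of a $j$-dimensional face $\sigma_j$ and $\sigma_0\subset\dots\subset\sigma_d$. It suffices to expand $\mu_{\tau\Omega}(\tau S)$, and we may assume that $v_0=0$.

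Let $K_j$ be the tangent cone of $\Omega$ at $v_j$, placed with its vertex at $v_j$. It is invariant under translations parallel to $\sigma_j$ and under dilations about $0$, and $K_d=\R^d$. It coincides with $\Omega$ near every point of the open star of $\sigma_j$, in particular near the compact set $S_j=[v_j,\dots,v_d]$. By Lemma \ref{L41},
$$\mu_{\tau\Omega}(\tau S)=\mu_{\R^d}(\tau S)+\sum_{j=0}^{d-1}\nu_j(\tau S)+O(e^{-c\tau}),\qquad\nu_j=\mu_{K_j}-\mu_{K_{j+1}}.$$
The operator $\mathcal F_{\R^d}(-1)$ is the Fourier multiplier $\sum_i(1+|\xi|^2/n_i)^{-p}$. So the first term equals $a_d\tau^d|S|/|\Omega|$.

In the coordinates $x=\sum t_i(v_i-v_{i-1})$ we have $\tau S=\{\tau\ge t_1\ge\dots\ge t_d\ge0\}$. By translation invariance, $\nu_j=dt_1\cdots dt_j\otimes\nu_j'$, where $\nu_j'$ is a measure in $(t_{j+1},\dots,t_d)$. A point with $t_1=\dots=t_{j+1}=t\ge t_{j+2}\ge\dots\ge t_d\ge0$ lies in $tS_{j+1}$. Hence $K_j$ and $K_{j+1}$ coincide within distance $ct$ of it. By Lemma \ref{L41}, the variation of $\nu_j'$ on $\{t_{j+1}\ge\dots\ge t_d\ge0\}$ decays exponentially in $t_{j+1}$. Therefore
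$$\nu_j(\tau S)=\int_{\tau\ge t_{j+1}\ge\dots\ge t_d\ge0}\frac{(\tau-t_{j+1})^j}{j!}\,d\nu_j'$$
is a polynomial of degree at most $j$, up to $O(e^{-c\tau})$.
\eproof

Let $\gamma_d$ be the coefficient of $r^d$ in (\ref{eq:1.6}). By Proposition \ref{P42} we can choose $\gamma_0,\dots,\gamma_{d-1}$ such that, with
$$N_0(x)=1_{x\ge0}\sum_{k=0}^d\gamma_kx^{k/2},\qquad\mathfrak m=\sum_j\delta_{z_j}-dN_0,\qquad F(z)=\int(x-z)^{-p}d\mathfrak m(x),$$
we have $F(-\tau^2)=O(e^{-c\tau})$ for $\tau\ge1$.

Put $W(r)=\log^\ell(2+r)$, and note that $W(\rho)\lesssim W(r)(1+\rho/r)$ for $r\ge1$. Suppose that $\re\lambda_0\ge0$ and $\im\lambda_0\ge C_1W(|\lambda_0|)$, with $C_1$ large. By Theorem \ref{T1}(i) and (\ref{eq:3.1}), the sector $S(\lambda_0)$ is at distance at least $1$ from the transmission eigenvalues and from $\R$. So $\lambda^{-2p}F(\lambda^2)$ is uniformly bounded there. Lemma \ref{L31} and its mirror image give
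\begin{equation}\label{eq:4.4}
|F(\lambda^2)|\lesssim|\lambda|^{2p}e^{-c\,\im\lambda}\qquad\mbox{if}\quad\im\lambda\ge C_1W(|\lambda|).
\end{equation}

Let $r$ be large, $R=r^2$ and $\theta=AW(r)/r$, where $A$ is a large constant. Put
$$\Sigma=\{z:|\arg(z+R)|\le\theta\}.$$
By Theorem \ref{T1}(i), ${\rm supp}\,\mathfrak m$ lies in the concentric sector of half the opening, and in $\re z\ge-R/2$. If $\lambda^2\in\partial\Sigma$ and $\im\lambda>0$, then
$$\im\lambda\gtrsim\theta(r+|\lambda|)\gtrsim AW(r+|\lambda|).$$
So for $A$ large (\ref{eq:4.4}) gives $|F(z)|\lesssim(R+|z|)^{-p-1}$ on $\partial\Sigma$.

Let $g$ be holomorphic near $\Sigma$, with $|g(z)|\lesssim R^{p+1}(R+|z|)^{-p-1}$. The function $H(z)=\int_0^\infty t^{p-2}g(z+t)dt$ is $O(R^{p+1}(R+|z|)^{-2})$ on $\Sigma$, and $H^{(p-1)}$ is a non-zero constant multiple of $g$. By Cauchy's formula and Fubini's theorem,
\begin{equation}\label{eq:4.5}
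\int g\,d\mathfrak m=c_p\int_{\partial\Sigma}H(z)F(z)\,dz=O(1).
\end{equation}

Put $Y=B\theta R$ with a large constant $B$, and let $g_m(z)=(1+(z-R)^2/Y^2)^{-m}$ for $m=p,p+1$. For $z\in\Sigma$ we have $|\im z|\le4B^{-1}(Y+|\re z-R|)$, and therefore
$$g_m(z)=g_m(\re z)\left(1+O(1/B)\right).$$
Taking the real part of (\ref{eq:4.5}) with $g=g_p$, we get
\begin{equation}\label{eq:4.6}
\sum_jg_p(\re z_j)\lesssim1+\int g_p\,|dN_0|\lesssim YR^{d/2-1}.
\end{equation}
Finally, take
$$g(z)=\int_0^\infty g_{p+1}(z+t)\,dt\Big/\int_\R g_{p+1}(t)\,dt.$$
On ${\rm supp}\,\mathfrak m$ we have $|g(z)-1_{|z|\le R}|\lesssim g_p(\re z)$. Now (\ref{eq:4.5}) and (\ref{eq:4.6}) give
$$N(r)=N_0(R)+O(YR^{d/2-1})=\gamma_dr^d+O(r^{d-1}W(r)),$$
which is (\ref{eq:1.6}).
\eproof

\section{Proof of Theorem \ref{T3}}

For $U\subset\R^2$ open and $n\ge1$, we say that $\lambda$, $\im\lambda>0$, is an eigenvalue of $(U,n)$ if $T_U(\lambda)=(\Delta+\lambda^2)(\Delta+n\lambda^2)$ is not injective on $X(U)$. If $U$ is bounded and $n\ne1$, these are the transmission eigenvalues in the upper half-plane. None of them is purely imaginary, by coercivity.

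We first show that a half-plane with a long tooth has an eigenvalue. Put $H=\{x_2>0\}$ and $Q_L=(0,1)\times(-L,0)$, and let $U_L$ be the interior of $\overline H\cup\overline{Q_L}$.

\begin{prop}\label{P51}
There is $L$ such that $(U_L,1)$ has an eigenvalue.
\end{prop}

{\it Proof.} Let $z=\lambda^2\in\mathcal Z:=\C\setminus[0,\infty)$. Equip $H^2(\R^2)$ with the Hilbert norm $\|\cdot\|_{2,1}$, and let $\Pi_U$ be the orthogonal projection onto $X(U)$. On $X(U)$ the operator $(\Delta+z)^2$ is represented by $I+B_U$, where
$$B_U=\Pi_UB\Pi_U,\qquad B=-2(1+z)J+(1+z)^2J^2,\qquad J=(1-\Delta)^{-1}.$$
Write $Q=Q_L$, with $L\ge10$, and decompose orthogonally
$$X(U_L)=X(H)\oplus X(Q)\oplus\mathcal Y.$$
The form of $B$ is local, so $\Pi_HB\Pi_Q=0$ and $\Pi_QB\Pi_H=0$. Since $\|Jw\|_{2,1}=\|w\|_{L^2}$, (\ref{eq:4.1}) gives $\|J\Pi_Q\|^3_{\mathfrak S_3}\lesssim L$.

We claim that $\|J\Pi_{\mathcal Y}\|_{\mathfrak S_3}\lesssim1$ uniformly in $L$. Fix $\chi,\chi'\in C_0^\infty(\R^2)$ with $\chi=1$ near $[0,1]\times\{0\}$ and $\chi'=1$ near ${\rm supp}\,\chi$. If $w\in\mathcal Y$, then $(1-\Delta)^2w=0$ in $H\cup Q$ and $(1-\chi)w\in X(H\cup Q)$. By coercivity,
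$$\|(1-\chi)w\|_{H^2}\lesssim\|[(1-\Delta)^2,\chi]w\|_{H^{-2}}\lesssim\|\chi'w\|_{H^1}.$$
Thus $\|w\|_{L^2}\lesssim\|\chi'w\|_{H^1}$ on $\mathcal Y$. The claim follows, because $\chi':H^2\to H^1$ is of class $\mathfrak S_3$.

By Theorem \ref{T21}, $I+B_H$ is invertible for $z\in\mathcal Z$. Let $S_L(z)$ be the Schur complement of this block in $I+B_{U_L}$. It acts on $X(Q)\oplus\mathcal Y$, and by the above
\begin{equation}\label{eq:5.1}
S_L=I+B_Q+E_L,\qquad\|B_Q\|_{\mathfrak S_3}^3\lesssim L,\qquad\|E_L\|_{\mathfrak S_3}\lesssim1,
\end{equation}
locally uniformly in $z\in\mathcal Z$. The regularized determinant $d_L(z)=\det_3S_L(z)$ is holomorphic and vanishes only where $S_L(z)$ has a kernel (see \cite{Si}). It satisfies $d_L(-1)=1$ and $\log|d_L|\lesssim L$ locally uniformly.

Suppose that the proposition is false. Then no $d_L$ has a zero in the simply connected set $\mathcal Z$. The functions $h_L=L^{-1}\log d_L$ vanish at $-1$ and their real parts are locally bounded above. So, along a sequence $L\to\infty$, they converge to a function $h$ {\it holomorphic in the whole of} $\mathcal Z$. We will contradict this by computing $h$ in the disc $|z+1|<1/10$.

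In this disc $\|B\|\le1/4$ and $\|S_L-I\|\le1/2$. For operators $K$ of norm at most $1/2$ we have $\log\det_3(I+K)=\sum_{j\ge3}(-1)^{j+1}j^{-1}\tr K^j$. Hence (\ref{eq:5.1}) and H\"older's inequality give
$$\log d_L=\log{\det}_3(I+B_Q)+O(L^{2/3}).$$
The cylinder $Z_L=(0,1)\times(\R/L\mathbb Z)$ is obtained from $Q$ by adding a segment of length one. The argument which bounded $J\Pi_{\mathcal Y}$ therefore gives $\|B_{Z_L}-B_Q\|_{\mathfrak S_3}\lesssim1$. So we may replace $B_Q$ by $B_{Z_L}$ in the last formula.

Let $t(\nu)=(\partial^2+\nu)^2:H_0^2(0,1)\to H^{-2}(0,1)$ and $D(\nu)=\det(t(-1)^{-1}t(\nu))$. This is an entire function of order at most $2$. Fourier series decompose $I+B_{Z_L}$ into the operators
$$t(-1-\xi^2)^{-1}t(z-\xi^2),\qquad\xi\in2\pi L^{-1}\mathbb Z,$$
whose determinants are $D(z-\xi^2)/D(-1-\xi^2)$. For each of them $\log\det_3-\log\det$ is a polynomial in $z$ of degree at most $4$. If $\nu_j$ are the zeros of $D$, Hadamard's theorem gives
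\begin{equation}\label{eq:5.2}
\partial_z^5\log{\det}_3(I+B_{Z_L})=24\sum_\xi\sum_j(z-\xi^2-\nu_j)^{-5}.
\end{equation}
Solving $t(k^2)w=0$ for functions even or odd about $1/2$, we find that the $\nu_j$ are the numbers $k^2$ with $\sin k=\pm k$, $k\ne0$. There are infinitely many of them, and none is real. The identity $\|w''\|^2-2\nu_j\|w'\|^2+\nu_j^2\|w\|^2=0$ then shows that $\re\nu_j>0$. Since $\sinh|\im k|\le|k|$, we have $\arg\nu_j\to0$. Also $\sum|\nu_j|^{-3}<\infty$. We may therefore divide (\ref{eq:5.2}) by $L$ and pass to the limit in the Riemann sums:
$$h^{(5)}(z)=\frac{12}\pi\sum_j\int_\R\frac{d\xi}{(z-\xi^2-\nu_j)^5}=c\sum_j(\nu_j-z)^{-9/2},\qquad c\ne0.$$
Let $\nu_*$ be a zero with the least real part. The last identity extends to the connected set $\mathcal Z\cap\{\re z<\re\nu_*\}$. Its right-hand side is unbounded as $z\to\nu_*$ from the left, whereas $h$ is holomorphic at $\nu_*\in\mathcal Z$. This is a contradiction.
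\eproof

To carry this eigenvalue over to other domains we use estimates of the form
\begin{equation}\label{eq:5.3}
\|w\|_{H^2}\le C\|T_U(\lambda)w\|_{X'(U)}+C\|w\|_{L^2(B(0,R))},\qquad w\in X(U).
\end{equation}
For bounded $U$ this is G\aa rding's inequality. If $U$ coincides with $H$ outside a ball, it holds locally uniformly in $\im\lambda>0$, by Lemma \ref{L25} and Theorem \ref{T21}. Since $T_U=T_U^t$, (\ref{eq:5.3}) implies that $T_U(\lambda)$ is Fredholm of index zero. In both cases the eigenvalues are then isolated, because $T_U(i)$ is invertible.

\begin{lemma}\label{L52}
Let $U$ have Lipschitz boundary, and let $\mathcal D\subset\{\im\lambda>0\}$ be a closed disc whose centre $\lambda_0$ is an eigenvalue of $(U,n)$ and whose boundary contains no eigenvalue. Let $n_\nu\to n$, and let $U_\nu$ be open sets with the following properties.

{\rm (a)} For large $\nu$, the set $U_\nu$ contains any given compact subset of $U$ and misses any given compact subset of $\R^2\setminus\overline U$.

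{\rm (b)} The estimate (\ref{eq:5.3}) holds for $(U_\nu,n_\nu)$, uniformly in large $\nu$ and in $\lambda\in\mathcal D$.

Then $(U_\nu,n_\nu)$ has an eigenvalue in $\mathcal D$ for all large $\nu$.
\end{lemma}

{\it Proof.} Write $T_\nu$ for the operator associated with $(U_\nu,n_\nu)$. By (a), every element of $X(U)$ is a strong limit of elements of $X(U_\nu)$. Every weak limit of such elements is supported in $\overline U$, and hence lies in $X(U)$.

Suppose that $\|w_\nu\|_{H^2}=1$ and $\|T_\nu(\lambda_\nu)w_\nu\|_{X'(U_\nu)}\to0$ along a subsequence, with $\lambda_\nu\in\partial\mathcal D$. By (b) and Rellich's theorem, a weak limit of the $w_\nu$ is non-zero, and it gives an eigenvalue of $(U,n)$ on $\partial\mathcal D$. This is excluded, so the $T_\nu^{-1}$ exist and are uniformly bounded on $\partial\mathcal D$ for large $\nu$.

If $(U_\nu,n_\nu)$ had no eigenvalue in $\mathcal D$ for infinitely many $\nu$, the maximum principle would bound $T_\nu(\lambda_0)^{-1}$ for these $\nu$. Let $w\neq0$ be in the kernel of $T_U(\lambda_0)$, and choose $w_\nu\in X(U_\nu)$ with $w_\nu\to w$. Any bounded sequence $v_\nu\in X(U_\nu)$ has its weak limit points in $X(U)$, so $\langle T_\nu(\lambda_0)w_\nu,v_\nu\rangle\to0$. Hence $\|T_\nu(\lambda_0)w_\nu\|_{X'(U_\nu)}\to0$, a contradiction.
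\eproof

{\it End of the proof of Theorem \ref{T3}.} Take $L$ from Proposition \ref{P51}. Replace $Q_L$ by the trapezoid with the same upper side and with lower side $(1/\nu,1-1/\nu)\times\{-L\}$. Apply Lemma \ref{L52} to these domains and to arbitrary sequences $n_\nu\to1$. We obtain $n_0>1$ and a piecewise linear continuous function $\phi\le0$, supported in $[0,1]$, such that for every $n\in(1,n_0)$ the domain $U=\{x_2>\phi(x_1)\}$ has an eigenvalue $\mu$. Fix such an $n$. By symmetry we may assume that $0<\arg\mu<\pi/2$.

We construct polygons
$$\Omega_j=\Big\{|x_1|<1,\ \sum_{i\le j}\epsilon_i\phi\big((x_1-b_i)/\epsilon_i\big)<x_2<1\Big\}$$
and radii $\eta_j$ by induction, starting from $\Omega_0=(-1,1)\times(0,1)$ and $\eta_0=1/2$. Put $b_j=\eta_{j-1}/2$. For small $\epsilon_j$ the new tooth lies in $B(0,\eta_{j-1})$ and is disjoint from the previous ones.

As $\epsilon_j\to0$, the domains $\epsilon_j^{-1}(\Omega_j-(b_j,0))$ converge to $U$ in the sense of (a). They also satisfy (b), by Lemma \ref{L25} and Theorem \ref{T21}. Indeed, fix $\rho$ and let $\epsilon_j$ be small. In any disc of radius $\rho$ away from the new tooth, the rescaled domain coincides with a translate of one of finitely many proper cones, determined by $\Omega_{j-1}$. By Lemma \ref{L52} we can therefore fix $\epsilon_j<1/j$ so that $(\Omega_j,n)$ has an eigenvalue $\lambda$ with $|\epsilon_j\lambda-\mu|<1/j$.

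Now apply Lemma \ref{L52} with the bounded domain $\Omega_j$ as the limit. It gives $\eta_j<b_j/2$ such that every open set between $\Omega_j$ and $\Omega_j\cup B(0,\eta_j)$ has an eigenvalue $\lambda$ with $|\epsilon_j\lambda-\mu|<2/j$. This completes the induction.

Let $\Omega=\bigcup_j\Omega_j$. The teeth are disjoint, so the lower boundary of $\Omega$ is the graph of a function with the same Lipschitz constant as $\phi$. Thus $\Omega$ is a bounded Lipschitz domain. For every $j$ we have $\Omega_j\subset\Omega\subset\Omega_j\cup B(0,\eta_j)$. Hence $\Omega$ has transmission eigenvalues $\lambda_j$ with $\epsilon_j\lambda_j\to\mu$, and the theorem follows with $\theta_0=\arg\mu$.
\eproof

\begin{thebibliography}{99}

\bibitem{AC} J. Aguilar and J. M. Combes, {\it A class of analytic perturbations for one-body Schr\"odinger Hamiltonians}, Comm. Math. Phys. {\bf 22} (1971), 269--279.

\bibitem{CMS} F. Cakoni, P. Monk and V. Selgas, {\it Analysis of the linear sampling method for imaging penetrable obstacles in the time domain}, Anal. PDE {\bf 14} (2021), 667--688.

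\bibitem{CV} F. Cakoni and M. S. Vogelius, {\it Transmission eigenvalues and non-scattering}, arXiv:2602.06250.

\bibitem{CD} M. J. Colbrook and C. Drysdale, {\it Shape optimisation of the least-modulus transmission eigenvalue}, arXiv:2612.11120.

\bibitem{CT} J. M. Combes and L. Thomas, {\it Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. {\bf 34} (1973), 251--270.

\bibitem{F} B. V. Fedosov, {\it Asymptotic formulas for the eigenvalues of the Laplacian in the case of a polyhedron}, Soviet Math. Dokl. {\bf 5} (1964), 988--990.

\bibitem{FN} J. Fornerod and H.-M. Nguyen, {\it The Weyl law of transmission eigenvalues and the completeness of generalized transmission eigenfunctions without complementing conditions}, SIAM J. Math. Anal. {\bf 55} (2023).

\bibitem{HKOP} M. Hitrik, K. Krupchyk, P. Ola and L. P\"aiv\"arinta, {\it The interior transmission problem and bounds on transmission eigenvalues}, Math. Res. Lett. {\bf 18} (2011), 279--293.

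\bibitem{LC} Y.-J. Leung and D. Colton, {\it Complex transmission eigenvalues for spherically stratified media}, Inverse Problems {\bf 28} (2012), 075005.

\bibitem{O} S. Osher, {\it An ill posed problem for a hyperbolic equation near a corner}, Bull. Amer. Math. Soc. {\bf 79} (1973), 1043--1044.

\bibitem{PV} V. Petkov and G. Vodev, {\it Asymptotics of the number of the interior transmission eigenvalues}, J. Spectr. Theory {\bf 7} (2017), 1--31.

\bibitem{R} L. Robbiano, {\it Counting function for interior transmission eigenvalues}, Math. Control Relat. Fields {\bf 6} (2016), 167--183.

\bibitem{SS} P. Schmidt and F. Spitzer, {\it The Toeplitz matrices of an arbitrary Laurent polynomial}, Math. Scand. {\bf 8} (1960), 15--38.

\bibitem{Si} B. Simon, {\it Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{Sy} J. Sylvester, {\it Discreteness of transmission eigenvalues via upper triangular compact operators}, SIAM J. Math. Anal. {\bf 44} (2012), 341--354.

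\bibitem{V1} G. Vodev, {\it Transmission eigenvalue-free regions}, Comm. Math. Phys. {\bf 336} (2015), 1141--1166.

\bibitem{V2} G. Vodev, {\it High-frequency approximation of the interior Dirichlet-to-Neumann map and applications to the transmission eigenvalues}, Anal. PDE {\bf 11} (2018), 213--236.

\bibitem{V3} G. Vodev, {\it Interior transmission problems with coefficients of low regularity}, arXiv:2303.17199.

\end{thebibliography}

\end{document}
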